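\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xn}{\mathbf{X}_n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of posterior consistency for the spectral density\\ of a long memory Gaussian time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stationary Gaussian time series with spectral density $f(\la)=|\la|^{-2d}\tf(\la)$, where $|d|<1/2$ and both $d$ and $\tf$ are unknown. Rousseau and Liseo showed that the posterior distribution built from the exact likelihood is almost surely consistent, under a prior mass condition and an entropy condition. We give a short, self-contained proof of their theorem. The marginal likelihood is bounded below through the inequality $T_n(f)^{-1}\preceq T_n(1/f)$ for Toeplitz matrices, and the tests use finitely many values of the empirical variogram. The only limit theorem needed for Toeplitz matrices is Fej\'er's theorem. The proof also shows that the entropy condition can be dropped. Consistency of Bayes estimators and of fractionally exponential (FEXP) priors follows.
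\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,X_2,\dots$ be a centred stationary Gaussian sequence whose spectral density factorizes as
\[
f(\la)=|\la|^{-2d}\tf(\la),\qquad 0<|\la|\le\pi,\quad -\tfrac12<d<\tfrac12,
\]
with $\tf$ bounded away from zero and infinity. The sequence has long memory if $d>0$ and is antipersistent if $d<0$. In the first case the covariance matrix $T_n(f)$ of $n$ observations has unbounded norm as $n$ grows, and in the second case its inverse does. This is what makes the exact likelihood hard to analyse.

For short memory series, Bayesian nonparametric consistency results based on the Whittle likelihood and its variants are given by Choudhuri, Ghosal and Roy \cite{CGR} and by Tang, Kirch, Lee and Meyer \cite{TKLM}; the latter work on a compact class of Lipschitz spectral densities. The model above, with its exact likelihood, was treated by Rousseau and Liseo \cite{RL}. Their main result \cite[Theorem 2.1]{RL} is almost sure consistency of the posterior. A revised statement and proof were published by Rousseau, Chopin and Liseo \cite[Theorem 3.1]{RCL}, and we know of no proof by another route.

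Both proofs rest on uniform approximations for traces of products of Toeplitz matrices and their inverses, which extend results of Dahlhaus \cite{Dah} and of Lieberman, Rousseau and Zucker \cite{LRZ}. (These estimates are delicate; see Takabatake \cite{Tak} for a recent repair of the proof of one of Dahlhaus's lemmas.) The alternatives are then covered by a net, and likelihood ratio tests are studied in three separate regimes of the memory parameter.

In this paper we prove the theorem without those approximations, nets or regimes. As in \cite{RL}, we follow the scheme of Schwartz \cite{Sch}, which asks for a lower bound on the marginal likelihood and for exponentially consistent tests. We obtain them as follows.
\begin{itemize}
\item[i)] The lower bound is a one-sided statement, so $T_n(f)^{-1}$ may be replaced by the larger matrix $T_n(1/f)$. The resulting bound on the log-likelihood ratio is linear in the pair $(f,1/f)$. After averaging over the prior it involves only two fixed functions, and no uniform limit theorem is required.
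\item[ii)] The increments $X_{j+k}-X_j$ have a bounded spectral density, uniformly in $d$. Their mean square therefore concentrates exponentially fast under every parameter value. By compactness, finitely many lags $k$ separate the truth from all the alternatives.
\end{itemize}

The individual tools are classical. The matrix inequality is a case of the operator Jensen inequality \cite{Choi}, and $T_n(1/f)$ has long served as an approximate inverse of $T_n(f)$; see Shaman \cite{Sha}. Averaging the log-likelihood over a neighbourhood is a standard step \cite{GGV}. So is, for independent data, the use of finitely many sample averages to test against the complement of a weak neighbourhood \cite{GR}. Squared increments are familiar statistics for Gaussian processes \cite{IL}, and Li, Sun and Zhu \cite{LSZ} use them to build Schwartz tests in fixed-domain spatial models. Our contribution is to combine these tools so that the pole or zero of $f$ needs no special treatment.

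Section~\ref{sec:cons} states the theorem, compares it with those of \cite{RL,RCL}, and applies it to Bayes estimators and FEXP priors. Section~\ref{sec:disc} comments on its scope. The whole proof is in Appendices~\ref{app:lem} and~\ref{app:proof}.

\section{Consistency results}\label{sec:cons}

Let $\mu$ be the uniform probability measure on $[-\pi,\pi]$ and let $\|\cdot\|_p$ be the norm of $L^p=L^p(\mu)$. For a real, even, integrable function $u$ put
\[
\gamma_u(k)=\int u(\la)e^{ik\la}\dd\mu(\la),\qquad T_n(u)=[\gamma_u(j-k)]_{1\le j,k\le n}.
\]
Under $P_f$ the vector $\Xn=(X_1,\dots,X_n)'$ has the $N(0,T_n(f))$ distribution, with density $\varphi_f$. The true spectral density is $f_0=|\la|^{-2d_0}\tf_0$, and $P_0,E_0$ refer to it. We measure the discrepancy between spectral densities by
\[
h(f_0,f)=\int H(f/f_0)\dd\mu\in[0,\infty],\qquad H(x)=x+x^{-1}-2\ge0 .
\]
Our spectral densities are $2\pi$ times those of \cite{RL}; this changes neither $h$ nor $d$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $n$, $\la$ or the variable $f$.

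\subsection{The main result}

Fix $0<m\le1\le M$ and a set $\mathcal K$ of even measurable functions from $[-\pi,\pi]$ to $[m,M]$ such that
\begin{equation}\label{compact}
\text{every sequence in $\mathcal K$ has a subsequence that converges almost everywhere.}
\end{equation}
The limit need not belong to $\mathcal K$. The parameter space is
\[
\Theta=\bigl\{f=|\la|^{-2d}\tf:\ |d|<\tfrac12,\ \tf\in\mathcal K\bigr\}.
\]
The bounds on $\tf$ ensure that $f$ determines $d$. Let $\Pi$ be a prior on $\Theta$, the maps $f\mapsto d$ and $(f,\la)\mapsto f(\la)$ being measurable, and let $\Pi(\cdot\mid\Xn)$ be the posterior.

\begin{thm}\label{th:main}
Let $f_0\in\Theta$ and $\kappa=(1-2|d_0|)/3$. Suppose that
\begin{equation}\label{support}
\Pi\{f:h(f_0,f)\le\eta\}>0\qquad\text{for every }\eta>0 .
\end{equation}
Then for every $\eps>0$ there are $\delta,c,C>0$ such that, for all $n$,
\begin{equation}\label{bound}
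P_0\Bigl[\Pi\bigl(h(f_0,f)>\eps\mid\Xn\bigr)>e^{-n\delta}\Bigr]\le Ce^{-cn^\kappa}.
\end{equation}
In particular, $\Pi(h(f_0,f)\le\eps\mid\Xn)\to1$ almost surely under $P_0$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:proof}.
\end{proof}

This contains \cite[Theorem 2.1]{RL}. That theorem places $f_0$ and the prior in two classes, possibly with different constants. In each class $|d|\le\frac12-t$ for some $t>0$, the function $\tf$ lies between two positive constants, and one of the conditions
\[
|\tf(x)-\tf(y)|\le L|x-y|^\rho,\qquad\qquad |\tf(x)-\tf(y)|\le \frac{L|x-y|}{|x|\wedge|y|}
\]
holds. Take for $\mathcal K$ the union of the two families of functions $\tf$. It is bounded, and equicontinuous on $[s,\pi]$ for every $s>0$, so \eqref{compact} follows from the Arzel\`a--Ascoli theorem and a diagonal argument. Condition (i) of \cite{RL} gives positive mass to a subset of $\{h(f_0,f)\le\eta\}$ for each $\eta$, so it implies \eqref{support}. The conclusion in \cite{RL} concerns the smaller of $KL_\infty(f_0;f)$ and $KL_\infty(f;f_0)$, where
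\[
KL_\infty(f_0;f)=2\int\Bigl(\frac{f_0}{f}-1-\log\frac{f_0}{f}\Bigr)\dd\mu .
\]
These two quantities add up to $2h(f_0,f)$, so the smaller one is at most $h(f_0,f)$, and that conclusion follows from ours. In the same way Theorem~\ref{th:main} contains \cite[Theorem 3.1]{RCL}, which is stated for $h/2$ and a H\"older class.

We use neither the sieve and entropy conditions of these papers nor their restrictions on $t$. Their proofs give $Cn^{-3}$ on the right of \eqref{bound}. The remaining hypothesis \eqref{support} is necessary for consistency in $h$, because a set of prior probability zero has posterior probability zero.

\subsection{Consistency of Bayes estimators}

Write $E_n$ for the posterior expectation. The estimators studied in \cite{RL} are
\[
\hat d=E_n[d],\qquad \hat f=\exp E_n[\log f],\qquad \hat f_2=\bigl(E_n[f]/E_n[1/f]\bigr)^{1/2}.
\]
The second corresponds to the loss $\ell(f_0,f)=\int_{-\pi}^{\pi}\log^2(f/f_0)\dd\la$ and the third to the loss $h$.

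\begin{corollary}\label{cor:est}
Under the assumptions of Theorem~\ref{th:main}, the following hold almost surely: $\Pi(|d-d_0|>\eps\mid\Xn)\to0$ for every $\eps>0$, $\hat d\to d_0$, $\ell(f_0,\hat f)\to0$ and $h(f_0,\hat f_2)\to0$.
\end{corollary}

\begin{proof}
The first two claims follow from the theorem, Lemma~\ref{lem:top}(a) and the boundedness of $d$. The loss $\ell(f_0,\cdot)$ is bounded on $\Theta$, and $\ell\le2\pi h$ because $\log^2x\le H(x)$. Hence $\ell(f_0,\hat f)\le E_n[\ell(f_0,f)]\to0$ by Jensen's inequality.

For the last claim put $a=E_n[f/f_0]$ and $b=E_n[f_0/f]$, so that $\hat f_2/f_0=\sqrt{a/b}$. Since $ab\ge1$,
\[
H(\hat f_2/f_0)=\frac{a+b}{\sqrt{ab}}-2\le E_n[H(f/f_0)].
\]
Fix $s\in(0,1)$. On $|\la|\ge s$ the function $H(f/f_0)$ is bounded uniformly over $\Theta$, so the theorem gives $\int_{|\la|\ge s}H(\hat f_2/f_0)\dd\mu\to0$. On $|\la|<s$ both $a$ and $b$ are at most $C|\la|^{-1-2|d_0|}$ and, by Jensen's inequality for the logarithm, at least $c|\la|^{2|\hat d-d_0|}$. Once $|\hat d-d_0|\le\kappa/2$, this gives $H(\hat f_2/f_0)\le C|\la|^{\kappa-1}$ there, with $C$ independent of $s$. Thus $\limsup_nh(f_0,\hat f_2)\le Cs^\kappa$, and $s$ is arbitrary.
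\end{proof}

\subsection{FEXP priors}

For $|d|<\frac12$ and a summable sequence $\theta=(\theta_j)_{j\ge0}$, let
\[
f_{d,\theta}(\la)=|1-e^{i\la}|^{-2d}\exp\Bigl\{\sum_{j\ge0}\theta_j\cos(j\la)\Bigr\}.
\]
An FEXP prior draws $d$, a finite order, and the coefficients up to that order.

\begin{corollary}\label{cor:fexp}
Let $S$ be a compact subset of $\ell^1$, and consider a prior for $(d,\theta)$ on $(-\frac12,\frac12)\times S$. If $(d_0,\theta^0)$ is a point of this set that lies in the support of the prior, then the conclusions of Theorem~\ref{th:main} and Corollary~\ref{cor:est} hold for $f_0=f_{d_0,\theta^0}$.
\end{corollary}

\begin{proof}
The map $(d,\theta)\mapsto\log(|\la|^{2d}f_{d,\theta})$ is continuous from the compact set $[-\frac12,\frac12]\times S$ to $C[-\pi,\pi]$. This gives the bounds $m,M$ and condition \eqref{compact}. For $|d-d_0|\le\frac14$ we have $H(f_{d,\theta}/f_0)\le C|\la|^{-1/2}$. By dominated convergence, $h(f_0,f_{d,\theta})\to0$ as $(d,\theta)\to(d_0,\theta^0)$, which gives \eqref{support}.
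\end{proof}

Examples of such sets $S$ are $\{\sum_j(1+j)|\theta_j|\le L\}$ and the Sobolev balls $\{\sum_j(1+j)^{2\beta}\theta_j^2\le L\}$ with $\beta>\frac12$. The Poisson-type tail assumed for the order in \cite{RL,RCL} is not needed.

\section{Discussion}\label{sec:disc}

The smoothness of $\tf$ enters only through \eqref{compact}, and \eqref{compact} is used only in Lemma~\ref{lem:top}(b). By Helly's selection theorem, the result therefore also covers discontinuous functions $\tf$ of uniformly bounded variation. The price of the compactness argument is that $\delta$ is not explicit in terms of $\eps$. The contraction rates in \cite[Section 3]{RL}, \cite[Section 4]{RCL} and \cite{KR} are separate results under further assumptions, and we do not reprove them.

\appendix

\section{Lemmas 1, 2 and 3}\label{app:lem}

We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm, and $A\preceq B$ if $B-A$ is positive semidefinite. The first two lemmas are standard, and we include their proofs. We rely on Fej\'er's theorem \cite[Chapter I, \S2]{Kat}: if $w\in L^q$ with $1\le q<\infty$, then the Ces\`aro means of the Fourier series of $w$ converge to $w$ in $L^q$. In particular, an integrable function is determined by its Fourier coefficients.

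\begin{lemma}\label{lem:toep}
Let $u,w$ be even, nonnegative and integrable.
\begin{itemize}
\item[(a)] If $1/u$ is integrable, then $T_n(u)^{-1}\preceq T_n(1/u)$.
\item[(b)] For $1\le p\le\infty$, $\|T_n(u)\|\le n^{1/p}\|u\|_p$.
\item[(c)] If $u\in L^p$ and $w\in L^q$, with $1/p+1/q\le1$ and $q<\infty$, then $n^{-1}\tr[T_n(u)T_n(w)]\to\int uw\dd\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\R^n$ let $\hat x(\la)=\sum_jx_je^{ij\la}$, so that $x'T_n(u)x=\int u|\hat x|^2\dd\mu$.

(a) Since $u>0$ almost everywhere, $T_n(u)$ is positive definite. With $y=T_n(u)^{-1}x$, the Cauchy--Schwarz inequality gives
\[
(x'y)^2=\Bigl|\int\hat x\,\overline{\hat y}\dd\mu\Bigr|^2\le\int\frac{|\hat x|^2}{u}\dd\mu\int u|\hat y|^2\dd\mu=\bigl(x'T_n(1/u)x\bigr)(x'y).
\]
Hence $x'T_n(u)^{-1}x=x'y\le x'T_n(1/u)x$.

(b) If $|x|=1$, then $|\hat x|^2$ has integral $1$ and is bounded by $n$. Its norm for the exponent conjugate to $p$ is therefore at most $n^{1/p}$. Apply H\"older's inequality.

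(c) The normalized trace equals $\sum_{|k|<n}(1-|k|/n)\gamma_u(k)\gamma_w(k)=\int uw_n\dd\mu$, where $w_n$ is the Ces\`aro mean of $w$. It differs from $\int uw\dd\mu$ by at most $\|u\|_p\|w_n-w\|_q$, which tends to zero.
\end{proof}

The next lemma is a form of the usual deviation bound for weighted $\chi^2$ variables \cite{LM}.

\begin{lemma}\label{lem:gauss}
Let $Y$ be a centred Gaussian vector whose covariance matrix $\Sigma$ satisfies $\tr\Sigma\le Kn$ and $\|\Sigma\|\le b$. For $0<\eta\le K$,
\[
P\Bigl[\bigl||Y|^2-E|Y|^2\bigr|\ge n\eta\Bigr]\le2\exp\Bigl(-\frac{n\eta^2}{8Kb}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the eigenvalues of $\Sigma$. We have $-\frac12\log(1-2x)-x\le2x^2$ for $|x|\le\frac14$. Hence, for $|s|\le1/(4b)$,
\[
\log Ee^{s(|Y|^2-E|Y|^2)}=\sum_j\bigl\{-\tfrac12\log(1-2s\sigma_j)-s\sigma_j\bigr\}\le2s^2\sum_j\sigma_j^2\le2s^2Kbn .
\]
Apply Markov's inequality with $s=\pm\eta/(4Kb)$.
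\end{proof}

The last lemma relates $h$ to the memory parameter and to the variogram
\[
v_k(f)=E_f(X_{k+1}-X_1)^2=\int|1-e^{ik\la}|^2f(\la)\dd\mu(\la).
\]
Whenever $|d|\le\frac12$ and $\tf\le M$, the integrand satisfies
\begin{equation}\label{incr}
|1-e^{ik\la}|^2f(\la)\le k^2M|\la|^{2-2d}\le k^2M\pi^3=:b_k .
\end{equation}

\begin{lemma}\label{lem:top}
Fix $f_0\in\Theta$.
\begin{itemize}
\item[(a)] For every $a>0$ there is $\eta>0$ such that $f\in\Theta$ and $h(f_0,f)\le\eta$ imply $|d-d_0|\le a$.
\item[(b)] For every $\eps>0$ there is an integer $J\ge1$ such that $f\in\Theta$ and $h(f_0,f)>\eps$ imply
\[
\max_{1\le k\le J}|v_k(f)-v_k(f_0)|\ge2/J .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $|d-d_0|>a$, and let $s=(m/(3M))^{1/(2a)}<1$. On $0<|\la|\le s$, one of $f/f_0$ and $f_0/f$ is at least $(m/M)|\la|^{-2a}\ge3$, so $H(f/f_0)\ge1$. Thus $h(f_0,f)\ge s/\pi$, and any $\eta<s/\pi$ will do.

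(b) Otherwise there are $f_j=|\la|^{-2d_j}\tf_j\in\Theta$ with $h(f_0,f_j)>\eps$ and $v_k(f_j)\to v_k(f_0)$ for every $k$. By \eqref{compact} we may pass to a subsequence along which $d_j\to d_*\in[-\frac12,\frac12]$ and $\tf_j\to\tf_*$ almost everywhere, where $\tf_*$ is even and $m\le\tf_*\le M$. Let $f_*=|\la|^{-2d_*}\tf_*$, and define $v_k(f_*)$ by the integral above. By \eqref{incr} and bounded convergence, $v_k(f_*)=v_k(f_0)$ for all $k$. The identity
\[
|1-e^{i(k+1)\la}|^2-2|1-e^{ik\la}|^2+|1-e^{i(k-1)\la}|^2=2\cos(k\la)\,|1-e^{i\la}|^2
\]
then shows that all Fourier coefficients of the bounded even function $|1-e^{i\la}|^2(f_*-f_0)$ vanish. So $f_*=f_0$ almost everywhere, and the bounds on $\tf_*$ and $\tf_0$ force $d_*=d_0$.

Thus $H(f_j/f_0)\to0$ almost everywhere. For large $j$ we have $|d_j-d_0|\le\frac14$, and so $H(f_j/f_0)\le C|\la|^{-1/2}$. Dominated convergence gives $h(f_0,f_j)\to0$, a contradiction.
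\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{app:proof}

Fix $\eps>0$, let $U=\{f\in\Theta:h(f_0,f)>\eps\}$, and write
\[
\Pi(U\mid\Xn)=\frac{N_n}{D_n},\qquad
N_n=\int_U\frac{\varphi_f}{\varphi_{f_0}}(\Xn)\dd\Pi(f),\qquad
D_n=\int_\Theta\frac{\varphi_f}{\varphi_{f_0}}(\Xn)\dd\Pi(f).
\]
It is enough to prove \eqref{bound} for large $n$.

\subsection*{The numerator}

Take $J$ from Lemma~\ref{lem:top}(b), and for $1\le k\le J<n$ let
\[
V_{n,k}=\frac1{n-k}\sum_{j=1}^{n-k}(X_{j+k}-X_j)^2 .
\]
Under $P_f$, these $n-k$ increments have covariance matrix $T_{n-k}(|1-e^{ik\la}|^2f)$. By \eqref{incr} and Lemma~\ref{lem:toep}(b) with $p=\infty$, its norm is at most $b_k$, so its trace is at most $(n-k)b_k$. Since $E_fV_{n,k}=v_k(f)$ and $1/J\le b_k$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{vario}
\sup_{f\in\Theta}P_f\bigl[|V_{n,k}-v_k(f)|\ge1/J\bigr]\le2\exp\Bigl(-\frac{n-k}{8J^2b_k^2}\Bigr).
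\end{equation}
Let $\phi_n$ be the indicator of the event that $|V_{n,k}-v_k(f_0)|\ge1/J$ for some $k\le J$. If $f\in U$ and $\phi_n=0$, then Lemma~\ref{lem:top}(b) provides a lag $k\le J$, depending only on $f$, for which $|V_{n,k}-v_k(f)|\ge1/J$. So \eqref{vario} yields a constant $\delta>0$ such that
\[
E_0\phi_n\le Ce^{-3n\delta},\qquad \sup_{f\in U}E_f(1-\phi_n)\le Ce^{-3n\delta}.
\]
By Markov's inequality and Fubini's theorem,
\begin{equation}\label{num}
P_0\bigl[N_n>e^{-2n\delta}\bigr]\le E_0\phi_n+e^{2n\delta}\int_UE_f(1-\phi_n)\dd\Pi(f)\le Ce^{-n\delta}.
\end{equation}

\subsection*{The denominator}

By Lemma~\ref{lem:top}(a) we can choose $0<\eta\le\min(1,\delta/3)$ so that $|d-d_0|\le\kappa/4$ on $B=\{f\in\Theta:h(f_0,f)\le\eta\}$. By \eqref{support}, $\Pi(B)>0$. Let $\Pi_B$ be the prior conditioned on $B$, and set
\[
u(\la)=\int f(\la)\dd\Pi_B(f),\qquad w(\la)=\int\frac1{f(\la)}\dd\Pi_B(f).
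\]
Define $p,q\in(1,\infty)$ by $1/p=2\max(d_0,0)+\kappa$ and $1/q=2\max(-d_0,0)+\kappa$, so that $1/p+1/q=1-\kappa$. Every $f\in B\cup\{f_0\}$ satisfies $f\le C|\la|^{-1/p+\kappa/2}$ and $1/f\le C|\la|^{-1/q+\kappa/2}$. Hence
\begin{equation}\label{Lp}
f_0,\,u\in L^p,\qquad 1/f_0,\,w\in L^q .
\end{equation}

For $f\in B$ we have
\[
2\log\frac{\varphi_{f_0}}{\varphi_f}(\Xn)=\Xn'T_n(f)^{-1}\Xn-\Xn'T_n(f_0)^{-1}\Xn+\log\det\bigl[T_n(f)T_n(f_0)^{-1}\bigr].
\]
By Lemma~\ref{lem:toep}(a), the first term is at most $\Xn'T_n(1/f)\Xn$. The matrix $T_n(f)T_n(f_0)^{-1}$ has positive eigenvalues, so the inequality $\log x\le x-1$ and the same lemma bound the last term by
\[
\tr\bigl[T_n(f)T_n(f_0)^{-1}\bigr]-n\le\tr\bigl[T_n(f)T_n(1/f_0)\bigr]-n .
\]
Now average over $\Pi_B$. Since $T_n(\cdot)$ is linear, Jensen's inequality gives $D_n\ge\Pi(B)e^{-Z_n/2}$, where
\[
Z_n=\Xn'T_n(w)\Xn-\Xn'T_n(f_0)^{-1}\Xn+\tr\bigl[T_n(u)T_n(1/f_0)\bigr]-n .
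\]
By \eqref{Lp}, Lemma~\ref{lem:toep}(c) and Fubini's theorem,
\begin{align*}
\frac{E_0Z_n}{n}&=\frac1n\tr\bigl[T_n(f_0)T_n(w)\bigr]+\frac1n\tr\bigl[T_n(u)T_n(1/f_0)\bigr]-2\\
&\longrightarrow\int\Bigl(f_0w+\frac u{f_0}-2\Bigr)\dd\mu=\int h(f_0,f)\dd\Pi_B(f)\le\eta .
\end{align*}

The two random terms of $Z_n$ are the squared lengths of $T_n(w)^{1/2}\Xn$ and $T_n(f_0)^{-1/2}\Xn$. Under $P_0$ the second vector is standard normal. The covariance matrix of the first has trace $\tr[T_n(f_0)T_n(w)]=O(n)$ and, by Lemma~\ref{lem:toep}(b), norm at most
\[
\|T_n(f_0)\|\,\|T_n(w)\|\le\|f_0\|_p\|w\|_q\,n^{1-\kappa}.
\]
By Lemma~\ref{lem:gauss}, both terms are within $n\eta$ of their means outside an event of probability at most $4e^{-cn^\kappa}$. Off this event, for large $n$, we have $Z_n\le4n\eta$ and $D_n\ge\Pi(B)e^{-2n\eta}\ge e^{-n\delta}$. Therefore, for large $n$,
\begin{equation}\label{den}
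P_0\bigl[D_n<e^{-n\delta}\bigr]\le4e^{-cn^\kappa}.
\end{equation}

Together, \eqref{num} and \eqref{den} give \eqref{bound}. Its right-hand side is summable in $n$, so the Borel--Cantelli lemma gives the almost sure statement. \qed

\end{document}
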